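\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fix}{Fix}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\cj}[2]{{}^{#1}#2}

\begin{document}

\title[Optimal bounds for uniform simplicity]{Optimal bounds for uniform simplicity of groups with proximal action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal constants in the theorems of Gal and Gismatullin on groups acting proximally on linear orders and on a Cantor set. In both settings four conjugates suffice, and three in general do not. The optimal bounds on the commutator width are two and one, respectively. Exact constants are computed for the Neretin groups and for the commutator subgroups of the Higman--Thompson groups. In particular, every element of the Thompson groups $F'$ and $V$ is a commutator.
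\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A group $G$ is \textbf{$N$-uniformly simple} if, whichever nontrivial $g\in G$ is given, each element of $G$ is a product of at most $N$ conjugates of $g^{\pm1}$. We write $\Delta(G)$ for the least such $N$. The \textbf{commutator width} of $G$ is the least $n$ such that each element of $G'=[G,G]$ is a product of $n$ commutators.

Gal and Gismatullin \cite[Theorems 1.1 and 5.1]{GG} bounded these invariants for two classes of groups. If $\Gamma$ acts boundedly and proximally on a linear order, then $\Delta(\Gamma')\leq6$ and $\Gamma'$ has commutator width at most two. If $\Gamma$ is an extremely proximal topological full group, then the bounds are nine and three. In this paper we determine the best possible value of each of these four constants.

Let $(I,\leq)$ be a linearly ordered set with more than one point. Denote by $\mathrm B(I,\leq)$ the group of those automorphisms of $(I,\leq)$ whose support lies in some interval $(a,b)$ with $a,b\in I$. A subgroup $\Gamma$ is \textbf{proximal} if, given $a<b$ and $c<d$, some $g\in\Gamma$ satisfies $g(a)<c<d<g(b)$.

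\begin{theorem}[Theorems \ref{thm:four} and \ref{thm:sharp} below]\label{thm:A}
Let $\Gamma<\mathrm B(I,\leq)$ be proximal. Then $\Gamma'$ is four-uniformly simple and has commutator width at most two. There is a proximal $\Gamma$ for which $\Delta(\Gamma')=4$ and the commutator width of\/ $\Gamma'$ equals two.
\end{theorem}

The familiar examples do better. Call $\Gamma$ \textbf{interpolating} if for all $g,h\in\Gamma$ and all $a<b$ with $g(a)<h(b)$, some element of $\Gamma$ agrees with $g$ on $(-\infty,a]$ and with $h$ on $[b,\infty)$.

\begin{theorem}[Theorem \ref{thm:two} below]\label{thm:B}
Let $\Gamma<\mathrm B(I,\leq)$ be proximal and interpolating. Then $\Gamma'=AA^{-1}$ for every nontrivial conjugacy class $A$ of\/ $\Gamma'$. Thus $\Gamma'$ is two-uniformly simple and has commutator width one.
\end{theorem}

This covers the commutator subgroups of the Higman--Thompson groups $F_{q,r}$, among them $F=F_{2,1}$, and of the groups of compactly supported diffeomorphisms of $\R$. Droste and Shortt \cite{DS} obtained two-uniform simplicity for proximal groups closed under infinite patching, a hypothesis which fails for $F'$. For $F$ the known bound on the commutator width was two, see \cite[Proposition 8.1]{AM}.

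We turn to a Cantor set $C$. A group $\Gamma$ of its homeomorphisms is a \textbf{topological full group} if it contains every homeomorphism which locally agrees with elements of $\Gamma$. It is \textbf{extremely proximal} if for all nonempty proper clopen $U,V\subset C$ some $g\in\Gamma$ satisfies $g(U)\subsetneq V$.

\begin{theorem}\label{thm:C}
Let $\Gamma$ be an extremely proximal topological full group and let $A$ be the conjugacy class in $\Gamma'$ of a nontrivial $g\in\Gamma'$. Then:
\begin{enumerate}
\item $A^4=\Gamma'$;
\item $A^3$ contains every nontrivial $f\in\Gamma'$, except possibly when both $f$ and $g$ are involutions;
\item $AA^{-1}=\Gamma'$ if $g$ has infinite order.
\end{enumerate}
In particular, $\Gamma'$ is four-uniformly simple and has commutator width one.
\end{theorem}

The constant four is again optimal, and it is attained by classical groups. The next theorem replaces the bound nine of \cite[Theorem 1.2]{GG} by the exact values.

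\begin{theorem}\label{thm:D}
Let $q\geq2$ and $r\geq1$. The Neretin group $N_q$ and the Higman--Thompson group $G_{q,r}$ satisfy
$$
\Delta(N_q)=\begin{cases}4&\text{if $q$ is odd,}\\3&\text{if $q$ is even,}\end{cases}
\qquad
\Delta(G_{q,r}')=\begin{cases}4&\text{if $4\mid\gcd(q-1,r)$,}\\3&\text{otherwise.}\end{cases}
$$
In particular, $\Delta(V)=3$ for the Thompson group $V=G_{2,1}$.
\end{theorem}

To our knowledge the bounds of \cite{GG} have not been lowered before. Guelman and Liousse \cite{GuL} treated further groups of piecewise continuous maps, with larger constants. The bound three on the commutator width is the one used in the recent work \cite[Section 6]{FWZ} on twisted Brin--Thompson groups. Theorems \ref{thm:C} and \ref{thm:D} resemble the results of Bertram \cite{Be}, Droste \cite{Dr} and Moran \cite{Mo} on the symmetric group of a countable set. There, four conjugates of a permutation with infinite support suffice, and the fourth is needed only for fixed-point-free involutions.

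Our starting point is the displacement technique of Dennis and Vaserstein \cite{DV} and of Burago, Ivanov and Polterovich \cite{BIP}, on which \cite{GG} also rests. Like Tsuboi \cite{Ts} and Bhat and Vlamis \cite{BV}, we exhibit $f$ as a commutator by finding $y$ such that $fy$ is conjugate to $y$. We cannot use infinite iterations to build the conjugating element. Instead, we solve the equation up to an error supported in one small set. We then write the error as a product of commutators and spread their entries over finitely many copies of that set, in a way which changes none of the conjugacy classes involved.

\section{The displacement method}\label{sec:displacement}

Groups act on the left. We put $\cj gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$, and $g\sim h$ means that $g$ and $h$ are conjugate. The support $\supp(g)$ is the set of points moved by $g$. A product of conjugacy classes does not depend on the order of the factors.

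In this section $\Gamma$ is any permutation group, $h\in\Gamma$, and $U$ is a set such that $U,hU,\dots,h^nU$ are pairwise disjoint. The first lemma is the usual telescoping identity, cf.~\cite[Section 2]{BIP}.

\begin{lemma}\label{lem:telescope}
Let $a_0,\dots,a_n\in\Gamma$ be supported in $U$ and satisfy $a_n\cdots a_1a_0=1$. Put
$$
a=\prod_{j=0}^n\cj{h^j}{a_j},\qquad c=\prod_{j=1}^n\cj{h^j}{(a_{j-1}\cdots a_0)}.
$$
Then $a=[h^{-1},c]$, that is, $ha=\cj ch$.
\end{lemma}

\begin{proof}
Let $p_j=a_{j-1}\cdots a_0$, so that $p_0=p_{n+1}=1$. Elements with disjoint supports commute, hence $\cj{h^{-1}}c\cdot c^{-1}=\prod_{j=0}^n\cj{h^j}{(p_{j+1}p_j^{-1})}=a$.
\end{proof}

\begin{lemma}\label{lem:long}
Let $f=[u_1,v_1]\cdots[u_k,v_k]$, where $3k\leq n$ and all $u_i,v_i\in\Gamma$ are supported in $U$. Then $f=[h^{-1},c][h^{-1},d]$ for some $c,d\in\Gamma$ supported in $U\cup\dots\cup h^nU$.
\end{lemma}

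\begin{proof}
We use the classical way of writing $f$ as a word whose reverse is trivial. Let $a_1,\dots,a_{3k}$ be the concatenation of the triples $u_i,v_i,(v_iu_i)^{-1}$. Then $a_1\cdots a_{3k}=f$ and $a_{3k}\cdots a_1=1$. So Lemma \ref{lem:telescope} applies to both sequences
$$
(1,a_1,\dots,a_{3k})\qquad\text{and}\qquad(f,a_1^{-1},\dots,a_{3k}^{-1}).
$$
The product of the two resulting elements is $f$.
\end{proof}

\section{Bounded proximal actions on ordered sets}\label{sec:order}

In this section we prove the upper bounds for a proximal group $\Gamma<\mathrm B(I,\leq)$. By proximality, $I$ is dense and has no endpoints, and any interval $[a,b]$ can be moved into any nonempty open interval.

Elements conjugate in $\Gamma$ are conjugate by an element of $\Gamma'$. Indeed, given $g,c\in\Gamma$, choose $\gamma\in\Gamma$ such that $\cj\gamma c$ and $g$ have disjoint supports. Then $\cj{[c,\gamma]}g=\cj cg$.

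\begin{theorem}\label{thm:four}
If $A$ is a nontrivial conjugacy class of\/ $\Gamma'$, then $\Gamma'=(A^{-1}A)^2$. Thus $\Gamma'$ is four-uniformly simple and has commutator width at most two.
\end{theorem}

\begin{proof}
Write $f\in\Gamma'$ as a product of commutators. All their entries are supported in one bounded interval $U$. Take $g\in A$ and a point $z$ moved by $g$. The open interval between $z$ and $g(z)$ has pairwise disjoint images under the powers of $g$. By proximality, $U$ has pairwise disjoint images under the powers of some conjugate $h$ of $g$. Now apply Lemma \ref{lem:long}.
\end{proof}

For subsets of $I$ we write $J<J'$ if each point of $J$ precedes each point of $J'$. By induction, an interpolating group has the following property.
\begin{itemize}
\item[$(*)$] If $J_1<\dots<J_m$ are closed intervals or points, $g_i\in\Gamma$, and $g_1J_1<\dots<g_mJ_m$, then some element of $\Gamma$ agrees with $g_i$ on $J_i$ for every $i$.
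\end{itemize}

\begin{theorem}\label{thm:two}
If\/ $\Gamma$ is also interpolating, then $\Gamma'=AA^{-1}$ for every nontrivial conjugacy class $A$ of\/ $\Gamma'$.
\end{theorem}

\begin{proof}
Let $1\neq f\in\Gamma'$ and $g\in A$. The set $AA^{-1}=A^{-1}A$ is closed under inversion, so we may assume that each of $f$ and $g$ moves some point to the right. Let $\supp(f)\subset(\alpha,\beta)$, and let $O=(p,f(p))$ for some $p<f(p)$. Choose a conjugate $u$ of $f$ supported in $O$ and a point $z_0<u(z_0)$. Put $z_i=u^i(z_0)$ and $W=[z_0,z_4]$.

\emph{Step 1: a conjugate of $g$.} We define translates $L_{-1}<L_0<\dots<L_{11}$ of $W$. Let $L_{-1}=W$ and $L_j=f^ju(W)$ for $1\leq j\leq10$. Let $L_0$ be any translate inside $(z_4,z_5)$, and $L_{11}$ any translate to the right of $\beta$. For $-1\leq j\leq9$ choose $x_j\in\Gamma$ with $x_jL_j=L_{j+2}$, taking
$$
x_{-1}=fu,\qquad x_1=\dots=x_8=f^2 .
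$$
Pick $p'<g(p')$ and $c_{-1}=c_0\in\Gamma$ mapping $[z_0,z_5]$ into $(p',g(p'))$. Put $c_{j+2}=gc_jx_j^{-1}$. Then $c_{j+2}L_{j+2}=gc_jL_j$, so the intervals $c_jL_j$ increase with $j$. By $(*)$ some $c\in\Gamma$ agrees with $c_j$ on $L_j$ for all $j$. The element $x=c^{-1}gc\in A$ agrees with $x_j$ on $L_j$ for $-1\leq j\leq9$.

Since $x(z_0)=f(z_1)>f(z_0)$, we have $x^{-1}f(z_0)<z_0$. Conjugate $x$ by an element which is the identity on $[z_0,\infty)$ and sends $x^{-1}f(z_0)$ to the left of $\alpha$. This does not change $x$ on $L_{-1},\dots,L_9$, and now $x^{-1}f(z_0)<\alpha$.

Put $y=f^{-1}x$. Then $y=u$ on $W$ and $y=f$ on $L_1,\dots,L_8$. Moreover, $yL_0=L_1$ and $yL_9=L_{11}$. As $y^{-2}(z_2)=z_0$ and $y^2(z_3)=z_5>L_0$, we get
\begin{equation}\label{eq:escape}
y^{-3}(z_2)<\alpha<\beta<y^{12}(z_3).
\end{equation}

\emph{Step 2: $x$ and $y$ are conjugate up to a small error.} By \eqref{eq:escape} some $d\in\Gamma$ agrees with $y^{-3}$ on $(-\infty,z_2]$ and with $y^{12}$ on $[z_3,\infty)$. Suppose that $z\leq z_1$ or $z\geq z_3$. Then $dy(z)=yd(z)$, and this point lies outside $(\alpha,\beta)$. It is therefore fixed by $f$, whence $dy(z)=xd(z)$. This shows that
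$$
s=y^{-1}d^{-1}xd
$$
is supported in $(z_1,z_3)$. Clearly $s\in\Gamma'$ and $ys\sim x$.

\emph{Step 3: removing the error.} By Theorem \ref{thm:four}, $s$ is a product of two commutators. Their entries are supported in some interval $(\alpha',\beta')\supset[z_1,z_3]$. By $(*)$ there is an element which is the identity on $[z_1,z_3]$, sends $\alpha'$ into $(z_0,z_1)$ and sends $\beta'$ into $(z_3,z_4)$. It commutes with $s$ and conjugates the entries to elements supported in $W$. Hence we can write
$$
s=a_9a_8\cdots a_2,\qquad\text{where $a_{j+2}=a_j^{-1}$ for $j\in\{2,3,6,7\}$}
$$
and all $a_j$ are supported in $W$. Put $a_1=s^{-1}$ and
$$
a=\prod_{j=1}^9\cj{f^ju}{a_j},\qquad e=s\prod_{j\in\{2,3,6,7\}}\cj{f^ju}{a_j}.
$$
The factor with index $j$ is supported in $L_j$.

We have $a_9\cdots a_1=1$, and $ys$ agrees with $f$ on $L_1,\dots,L_8$. So Lemma \ref{lem:telescope}, with $h=ys$ and $U=L_1$, gives $ysa\sim ys\sim x$. On the other hand, $x=fu$ on $W$ and $x=f^2$ on $L_1,\dots,L_8$, which gives $sa=e\cdot\cj x{e^{-1}}$. Thus $xsa\sim sax=\cj ex$. Therefore
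$$
f=xy^{-1}=(xsa)(ysa)^{-1}\in AA^{-1}.\qedhere
$$
\end{proof}

\begin{corollary}
We have $\Delta(F_{q,r}')=2$, and every element of $F_{q,r}'$ is a commutator in $F_{q,r}'$.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the group of boundedly supported piecewise affine homeomorphisms of $\R$ with slopes in $q^{\Z}$ and finitely many breakpoints, all in $\Z[1/q]$. Then $F_{q,r}'\cong\Gamma'$, and $\Gamma$ preserves $I=(q-1)\Z[1/q]$ and is transitive on increasing pairs of points of $I$ (see \cite{BS} and \cite[Lemmata 3.2 and 3.3]{GG}). Hence $\Gamma$ is proximal on $I$. It is also interpolating: on $[a,b]$ use an element sending $a$ to $g(a)$ and $b$ to $h(b)$. So Theorem \ref{thm:two} applies. Finally $\Delta(\Gamma')>1$, since the number of components of the support in $\R$ is invariant under conjugation and inversion.
\end{proof}

\begin{remark}
The same argument applies to the boundedly supported Bieri--Strebel groups of \cite[Remark 3.5]{GG}. For $0\leq k\leq\infty$ the group of compactly supported $C^k$-diffeomorphisms of $\R$ is proximal and interpolating as well.
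\end{remark}

\section{A proximal action attaining the bounds}\label{sec:sharp}

Here we show that proximality alone gives nothing better than Theorem \ref{thm:four}.

\begin{theorem}\label{thm:sharp}
There are a proximal group $\Gamma<\mathrm B(I,\leq)$ and $z\in\Gamma'$ such that $z$ is not a commutator in $\Gamma$, and $z^4$ is not a product of at most three conjugates of $z^{\pm1}$.
\end{theorem}

We use the inductive construction from the proof of \cite[Theorem 4.2]{GG}, with a different initial group. Let $K$ be a nontrivial transitive group of automorphisms of a linear order $X$, and fix $o\in X$. Let $\hat X$ be the lexicographically ordered set of sequences $\Z\to X$ with all but finitely many terms equal to $o$. A \textbf{cone} of \textbf{level} $n$ is a nonempty subset of $\hat X$ obtained by prescribing all coordinates with index less than $n$. Cones are convex and bounded, and any two are nested or disjoint. A cone $v$ of level $n$ is the union of its \textbf{children} $v_x$, $x\in X$, of level $n+1$.

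For $k\in K$ and a cone $v$ of level $n$, let $k_v$ apply $k$ to the $n$-th coordinate of the points of $v$ and fix all other points. Let $W$ be the group generated by all $k_v$, and let $\hat K$ be generated by $W$ and the shift. An element $a\in\hat K$ permutes the cones and changes all levels by the same integer, which is zero exactly when $a\in W$. It maps the children of $v$ to the children of $av$ according to an element $a|_v\in K$, its \textbf{label} at $v$. Only finitely many labels of $a$ are nontrivial, and
\begin{equation}\label{eq:label}
(ab)|_v=a|_{bv}\,b|_v .
\end{equation}
The group $\hat K$ is transitive on $\hat X$ and on the set of cones. Every nonempty open interval contains a cone, and any two points lie in a cone. So $\hat K$ is proximal.

Let $v^0$ be the cone of level zero containing the constant sequence. We embed $X$ in $\hat X$ as the zeroth coordinate, and $K$ in $\hat K$ by $k\mapsto k_{v^0}$. If $c\in\hat K$ is conjugate to a nontrivial $k\in K$, then there is a smallest cone containing $\supp(c)$, the \textbf{root} of $c$. The label of $c$ at its root is conjugate to $k$ in $K$.

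Call a tuple \textbf{null} in a group if some conjugates of its entries have trivial product.

\begin{lemma}\label{lem:null}
Let $1\leq p\leq4$ and let $k_1,\dots,k_p\in K$ be nontrivial. If $(k_1,\dots,k_p)$ is null in $\hat K$, then this tuple or one of its subtuples of length three is null in $K$.
\end{lemma}

\begin{proof}
Let $c_1\cdots c_p=1$ with $c_i$ conjugate to $k_i$ in $\hat K$. Let $v$ have the least level among their roots, and let $S$ be the set of those $i$ for which $c_i$ has root $v$. All $c_i$ preserve $v$, and $c_i|_v=1$ for $i\notin S$. By \eqref{eq:label}, $(k_i)_{i\in S}$ is null in $K$. In particular $|S|\geq2$, and only the case $|S|=2<p$ remains. Reordering the factors by means of $cc'=\cj c{c'}\cdot c$, we may assume that $S=\{1,2\}$.

Let $W_v$ be generated by the $k_w$ with $k\in K$ and $w\subseteq v$. It is the permutational wreath product $B\rtimes K$, where $B=\bigoplus_{x}W_{v_x}$. There are $k\in K$ and $b_1,b_2\in B$ such that $c_1=\cj{b_1}{k_v}$ and $c_2=\cj{b_2}{k_v^{-1}}$. So $c_1c_2$ is conjugate in $B$ to $[k_v,b]$, where $b=b_1^{-1}b_2$. The coordinates of this commutator are $b_{k^{-1}x}b_x^{-1}$. Each orbit of $k$ is a point or is infinite, and the product of the coordinates along it telescopes to $1$. Thus the number of nontrivial coordinates is not one, and if it is two, they lie over one orbit and are mutually inverse.

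Each $c_i$ with $i\geq3$ is supported either in one child of $v$ or outside $v$, and $c_3\cdots c_p=(c_1c_2)^{-1}$. If this element is trivial, then $p=4$ and $c_4=c_3^{-1}$. If not, then by the previous paragraph $p=4$, the elements $c_3$ and $c_4$ are supported in different children of $v$, and $c_4\sim c_3^{-1}$. In both cases the labels at the roots show that $(k_3,k_4)$ is null in $K$. Hence so is the whole tuple.
\end{proof}

\begin{lemma}\label{lem:commutator}
If $k\in K$ is a commutator in $\hat K$, then it is a commutator in $K$.
\end{lemma}

\begin{proof}
An orbit of $a\in W$ on the set of cones is a point or is infinite, since $a$ preserves the order on each level. Call the orbit \textbf{essential} if the ordered product of the labels of $a$ along it is nontrivial. This product is $a|_v$ for an orbit $\{v\}$, and $a^{2n}|_{a^{-n}v}$ with $n$ large for an infinite orbit through $v$. By \eqref{eq:label}, any $b\in\hat K$ maps the essential orbits of $a$ onto those of $\cj ba$. So their number $\nu(a)<\infty$ is a conjugacy invariant.

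Let $k\neq1$ and $f=k_{v^0}=[a,b]$. Replacing $(a,b)$ by $(ab^{\pm1},b)$ or $(a,ba^{\pm1})$ does not change $[a,b]$. By the Euclidean algorithm we may assume that $a\in W$ and that $b$ raises levels by $m\geq0$. Put $a'=\cj ba$, so that $a=fa'$.

\emph{Case $m>0$.} For all $n\geq1$ we have $a'=\cj bf\cdots\cj{b^{n-1}}f\cdot\cj{b^n}a$. The levels of the nontrivial labels of the last factor tend to infinity with $n$. Hence $a'$ is supported in $\bigcup_{j\geq1}b^jv^0$. If $bv^0\subset v^0$, these cones all lie in one child of $v^0$. Otherwise they all lie on one side of $v^0$. So there is a child $u$ of $v^0$ such that $a'$ preserves $u$ and is the identity on $v^0\smallsetminus u$.

Compare $fa'$ with $a'$. On the cones not contained in $v^0$ they have the same orbits and labels. The orbit $\{v^0\}$ is essential for $fa'$ but not for $a'$. The remaining essential orbits of $a'$ consist of subcones of $u$. If $fu=u$, they are essential orbits of $fa'$ too. If $fu\neq u$, then distinct cones $w\subseteq u$ lie in distinct orbits of $fa'$, and the orbit of $w$ is essential exactly when $a'|_w\neq1$. In either case $\nu(a)=\nu(fa')>\nu(a')$, a contradiction.

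\emph{Case $m=0$.} Now $a$ and $b$ define an order preserving action of $\Z^2$ on the cones of level zero. If it fixes $v^0$, then $k=[a|_{v^0},b|_{v^0}]$ and we are done. Otherwise the stabiliser of $v^0$ is trivial or generated by a primitive vector. After further replacements as above, it is contained in $\Z\times\{0\}$. Then the $a$-orbits $O_j$ of the cones $b^jv^0$, $j\in\Z$, are distinct, and they are also orbits of $a'$.

The orbit $O_j$ is essential for $a'$ if and only if $O_{j-1}$ is essential for $a$. For $j\neq0$ the labels of $a$ and $a'$ along $O_j$ coincide. As $\nu(a)$ is finite, it follows that no $O_j$ is essential for $a$ or for $a'$. But along $O_0$ the labels of $a$ and $a'$ differ in exactly one place, so the two products cannot both be trivial. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $K_0$ be the free nilpotent group of class two on $x_1,\dots,x_4$. It acts by left translations on $X_0=K_0$, equipped with a left invariant order. Put $K_{n+1}=\hat K_n$ and $X_{n+1}=\hat X_n$. The group $\Gamma=\bigcup K_n$ acts faithfully and proximally on $I=\bigcup X_n$. An element of $K_n$ is supported in a bounded interval $(a,b)$ of $X_{n+1}$, and at all later stages its support stays between $a$ and $b$. Thus $\Gamma<\mathrm B(I,\leq)$.

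Let $z=[x_1,x_2][x_3,x_4]$. In $K_0'\cong\bigwedge^2\Z^4$ the commutators are the decomposable vectors, so $z$ is not a commutator in $K_0$. By Lemma \ref{lem:commutator} it is not a commutator in $\Gamma$.

Consider the triples $(z^{\pm1},z^{\pm1},z^{\pm1})$, together with the tuples consisting of $z^{-4}$ and at most three entries $z^{\pm1}$. None of them is null in $K_0$, since $z$ is central of infinite order. This family is closed under passing to subtuples of length three. By Lemma \ref{lem:null}, none of its members is null in any $K_n$, hence none is null in $\Gamma$.
\end{proof}

\section{Extremely proximal actions and products of conjugacy classes}\label{sec:Cantor}

Throughout this section $\Gamma$ is an extremely proximal topological full group of homeomorphisms of a Cantor set $C$, and conjugacy means conjugacy in $\Gamma'$. We derive Theorem \ref{thm:C} from the following result.

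\begin{theorem}\label{thm:product}
Let $A$ and $B$ be nontrivial conjugacy classes of\/ $\Gamma'$ which do not both consist of involutions. Then $AB$ contains every element of infinite order of\/ $\Gamma'$.
\end{theorem}

The proof needs three lemmata. A \textbf{partial map} is a homeomorphism between clopen subsets of $C$ which locally agrees with elements of $\Gamma$. By extreme proximality every clopen set, including $C$, has a partial map onto a proper subset of any given nonempty clopen set. If finitely many disjoint clopen sets are identified with one of them by partial maps, then their permutations lie in $\Gamma$, and their even permutations lie in $\Gamma'$. We write $\Gamma_U$ for the group of elements of $\Gamma$ supported in $U$.

\begin{lemma}\label{lem:extend}
A partial map $U\to V$ with $U,V\neq C$ extends to an element of\/ $\Gamma'$.
\end{lemma}

\begin{proof}
If $U\cap V=\varnothing$ and $U\cup V\neq C$, the map extends to a three-cycle through $U$, $V$ and a third copy of $U$. In general it factors as $U\to U_1\to V_1\to V$, with small copies $U_1\subset C\smallsetminus U$ and $V_1\subset C\smallsetminus V$ chosen so that each arrow is of this special kind.
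\end{proof}

Let $p$ be a partial map whose $k$-th iterate is nowhere defined. The union $S_p$ of its domain and range splits into maximal \textbf{chains} $x,px,p^2x,\dots$ of at most $k$ points. Denote by $\bar p$ the permutation of $S_p$ which closes each chain to a cycle.

\begin{lemma}\label{lem:realise}
Let $p$ be as above, with $S_p\neq C$, and let $\gamma\in\Gamma'$ have an orbit with at least $k$ points. Then some conjugate $\gamma_1$ of $\gamma$ extends $p$. If all chains have exactly $k$ points, we may also require that $\gamma_1x=\bar px$ whenever both $x$ and $\gamma_1x$ lie in $S_p$.
\end{lemma}

\begin{proof}
Choose a nonempty clopen $T$ such that $T,\gamma T,\dots,\gamma^{k-1}T$ are pairwise disjoint. Shrinking $T$, we may assume that either $\gamma^k$ is the identity on $T$ or $\gamma^kT\cap T=\varnothing$. Let $D$ be the clopen set of initial points of chains, and let $\psi$ be a partial map of $D$ onto a proper subset of $T$. Extend $\psi$ to $S_p$ by $\psi(p^jd)=\gamma^j\psi(d)$, and then to an element of $\Gamma'$ by Lemma \ref{lem:extend}. The element $\gamma_1=\psi^{-1}\gamma\psi$ extends $p$.

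The second claim concerns only the points $x=p^{k-1}d$ with $d\in D$. By injectivity, $\gamma_1x$ is not in the range of $p$. So if $\gamma_1x\in S_p$, then $\gamma_1x\in D$ and $\gamma^k\psi(d)=\psi(\gamma_1x)\in T$. By the choice of $T$ this forces $\gamma_1x=d$.
\end{proof}

The next lemma is a local form of the bound in \cite[Theorem 5.1]{GG}; the compression in its proof is that of \cite[Lemma 5.3]{GG}.

\begin{lemma}\label{lem:three}
Let $W$ be clopen. Every $s\in\Gamma'\cap\Gamma_W$ is a product of three commutators of elements of\/ $\Gamma'\cap\Gamma_W$.
\end{lemma}

\begin{proof}
Assume $s\neq1$. Choose a nonempty clopen $T$ with $T\cap sT=\varnothing$ and $T\cup sT\subsetneq W$. The restriction $s|_T$ extends to a three-cycle $\rho$ in an alternating group permuting five copies of $T$ inside $W$, and $\rho$ is a commutator in that group. The element $s_1=\rho^{-1}s$ is supported in $W\smallsetminus T$. Take a partial map from $C$ onto some $U\subsetneq W$ which is the identity on $W\smallsetminus T$. It induces an isomorphism $\Gamma\to\Gamma_U$ fixing $s_1$, so $s_1\in(\Gamma_U)'$.

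Let $h\in\Gamma'$ be a cycle of large odd length through $U$ and copies of $U$, with support $Y\subsetneq W$. Lemma \ref{lem:long} gives $s_1=[h^{-1},c][h^{-1},d]$ with $c,d\in\Gamma_Y$. Choose $\gamma\in\Gamma$ with $\gamma Y\subset W\smallsetminus Y$. The equality survives when $c$ and $d$ are replaced by $[c,\gamma]$ and $[d,\gamma]$, which lie in $\Gamma'\cap\Gamma_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Assume that the elements of $A$ are not involutions, so that they have an orbit with at least three points. Let $h\in\Gamma'$ have infinite order.

\emph{Step 1: elements $f\in A$ and $g\in B$.} Choose pairwise disjoint nonempty clopen sets $U_j,E_j,V_j$, $0\leq j\leq13$, all identified with $W=E_{13}$ by partial maps, such that the complement $R$ of their union is nonempty. Let $\sigma$ be the partial map given by the identifications
$$
U_j\to E_j\to V_j\qquad(0\leq j\leq13).
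$$
Choose a copy $Q\subsetneq V_{13}$ of $E_{12}$. Put $Z=R\cup U_0\cup(V_{13}\smallsetminus Q)$ and $J=\{0,1,4,5,8,9\}$. Let $\tau$ be the partial map consisting of the identifications
$$
V_j\to U_{j+1}\quad(0\leq j\leq12),\qquad E_j\to E_{j+2}\quad(j\in J),
$$
of a partial map from $Q$ onto $E_{12}$, and of a partial map from $Z$ onto a proper subset of $W$. All chains of $\sigma$ have three points, and all chains of $\tau$ have two. Moreover,
$$
S_\sigma=C\smallsetminus R,\qquad C\smallsetminus W\subset S_\tau\neq C .
$$
Let $f\in A$ extend $\sigma$ and let $g\in B$ extend $\tau$, both with the additional property from Lemma \ref{lem:realise}. Put $t=gf$.

\emph{Step 2: every orbit of $t$ meets $W$.} Suppose that an orbit $(y_i)_{i\in\Z}$ avoids $W$. Put $x_i=fy_i$, so that $y_{i+1}=gx_i$. The statements in this paragraph hold for all $i$. We have $x_i\notin Z$, since $gZ\subset W$, and $x_i\notin V_{13}=fW$. The latter gives, in turn,
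$$
y_i\notin gQ=E_{12},\qquad x_i\notin V_{12},\qquad y_i\notin U_{13},\qquad x_i\notin E_{13}=W .
$$
Thus $x_i,y_{i+1}\in S_\tau$, and so $y_{i+1}=\bar\tau x_i$. As $\bar\tau$ is an involution and $\bar\tau Z\subset W$, it follows that $y_i\notin Z$. In particular $x_i,y_i\notin R$, and so $x_i=\bar\sigma y_i$. Hence $y_{i+1}=\bar\tau\bar\sigma y_i$.

The map $\bar\tau\bar\sigma$ sends $V_j$ to $V_{j-1}$ for $j\geq1$, and $y_i\in V_0$ would give $x_i\in U_0\subset Z$. So the orbit avoids all $V_j$. Since $\bar\tau\bar\sigma E_j=U_{j+1}$ for $j\leq11$, the orbit meets some $U_j$ with $j\leq12$. The map $(\bar\tau\bar\sigma)^2$ moves these sets according to the following sequence of indices:
$$
0\to3\to2\to1\to4\to7\to6\to5\to8\to11\to10\to9\to12 .
$$
So the orbit meets $U_{12}$, and then $\bar\tau\bar\sigma U_{12}=Q\subset V_{13}$. This is a contradiction.

\emph{Step 3: $h$ and $t$ are conjugate up to a small error.} By Step 2 and compactness, finitely many of the sets $t^iW$ cover $C$. Hence some iterate of the partial map $p=t|_{C\smallsetminus W}$ is nowhere defined. The complement of $S_p$ is $W\cap tW$, which contains the nonempty set $g(V_{13}\smallsetminus Q)$. The element $h$ has infinite order, so it has arbitrarily long orbits. By Lemma \ref{lem:realise} we may replace $h$ by a conjugate extending $p$. Then $h=gfs$ with $s\in\Gamma'\cap\Gamma_W$.

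\emph{Step 4: removing the error.} By Lemma \ref{lem:three} we can write
$$
s^{-1}=s_{11}s_{10}\cdots s_0,\qquad\text{where $s_{j+2}=s_j^{-1}$ for $j\in J$}
$$
and all $s_j$ lie in $\Gamma'\cap\Gamma_W$. Put $s_{12}=1$, $s_{13}=s$ and $r_j=s_{j-1}\cdots s_0$. Then $r_0=r_{14}=1$. Using the identifications with $W$, let $a$ act
$$
\text{on $U_j$ as $r_j$,}\qquad\text{on $E_j$ as $s_j$,}\qquad\text{on $V_j$ as $r_{j+1}^{-1}$,}
$$
and trivially on $R$. By Lemma \ref{lem:extend} each of these pieces lies in $\Gamma'$. Since $r_{j+1}^{-1}s_jr_j=1$, Lemma \ref{lem:telescope}, applied to $f$ and $U=\bigcup_jU_j$ with $n=2$, gives $fa\in A$.

The element $b=a^{-1}s$ is trivial on $R$, $U_0$, $V_{13}$, $E_{12}$ and $W$. It acts by mutually inverse elements on $V_j$ and $U_{j+1}$ for $j\leq12$, and on $E_j$ and $E_{j+2}$ for $j\in J$. Hence $b=c\cdot\cj g{c^{-1}}$, where $c\in\Gamma'$ agrees with $b$ on the domain of $\tau$ and is trivial elsewhere. So $bg=\cj cg\in B$, and
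$$
h\sim fsg=(fa)(bg)\in AB.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $D$ be a class of elements of infinite order, $B$ a nontrivial class, and $1\neq f\in\Gamma'$. Apply Theorem \ref{thm:product} to $B$, the class of $f^{-1}$, and an element of $D^{-1}$. It shows that
\begin{equation}\label{eq:BD}
f\in BD,\quad\text{unless $f$ and the elements of $B$ are involutions.}
\end{equation}
Taking $B=A$ and $D=A^{-1}$ we get (3).

Let $U$ and $V$ be disjoint nonempty clopen sets with $U\cup V\neq C$. By Lemma \ref{lem:realise} there are $g_1,g_2\in A$ with $g_1U\subsetneq V$ and $g_2V\subsetneq U$. Then $g_2g_1$ has infinite order, and its class $D$ lies in $A^2$. Now \eqref{eq:BD} with $B=A$ gives (2). With $B=D$ it shows that $A^4$ contains every nontrivial element. Also $1\in A^4$: this is clear if $g^2=1$, and otherwise $g^{-1}\in A^3$ by (2). This proves (1). Finally, $\Gamma'=DD^{-1}$ consists of commutators.
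\end{proof}

\section{Almost automorphisms of trees}\label{sec:trees}

In this section we apply Theorem \ref{thm:C} to groups acting on boundaries of trees, and prove Theorem \ref{thm:D}. The following corollary lowers the constants nine and five of \cite[Theorem 1.3 and Corollary 6.9]{GG}.

\begin{corollary}
The following groups are four-uniformly simple and have commutator width one.
\begin{enumerate}
\item The commutator subgroup of the topological full group of the action of\/ $\Gamma$ on $\partial T$, where $T$ is a leafless tree with Cantor boundary, on which $\Gamma$ acts with no invariant proper subtree and no fixed end.
\item The groups of quasi-isometries and of almost-isometries of a regular tree of finite degree at least three.
\end{enumerate}
\end{corollary}

\begin{proof}
The action in (1) is extremely proximal by \cite[Theorem 6.4]{GG}. The groups in (2) contain the automorphism group of the tree, and they are perfect topological full groups by Lazarovich's appendix to \cite{GG}. So Theorem \ref{thm:C} applies.
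\end{proof}

Let $\Sigma=\{0,\dots,q-1\}^{\mathbf N}$ and let $C=\{1,\dots,r\}\times\Sigma$ be the boundary of a forest of $r$ rooted $q$-ary trees. A \textbf{ball} is the set of points with a given prefix. A \textbf{similarity} is a map between balls induced by an isomorphism of the corresponding rooted trees. Let $N_{q,r}$ be the group of homeomorphisms of $C$ which are locally similarities. Its subgroup $G_{q,r}$ consists of those which are locally prefix replacements, and $N_q=N_{q,2}$. These are extremely proximal topological full groups.

The group $N_q$ is simple \cite{Ka}. If $q$ is even, then $G_{q,r}'=G_{q,r}$. If $q$ is odd, then $G'_{q,r}$ is the kernel of a homomorphism onto $\Z/2$ which sends a permutation of disjoint balls to its parity \cite[Theorem 5.1]{GaL}.

The \textbf{size} $[U]\in\Z/(q-1)$ of a clopen set is the number of balls in any partition of $U$, taken modulo $q-1$. For either group, two nonempty clopen sets are related by a partial map exactly when their sizes agree.

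An involution $t\in N_{q,r}$ permutes the balls of some partition of $C$ by similarities: take the common refinement of a fine partition and its image. For $t\in G_{q,r}$ these may be taken to be prefix replacements, so the fixed set $\fix(t)$ is clopen. Whenever $\fix(t)$ is clopen, we have $\supp(t)=D\sqcup tD$ for some clopen $D$, called a \textbf{half} for $t$. The size $\kappa(t)=[D]$ does not depend on $D$, and it is a conjugacy invariant. We call $t$ \textbf{free} if $\fix(t)=\varnothing$.

\begin{lemma}\label{lem:dihedral}
Let $\phi$ and $\phi'$ be free involutions of a compact, totally disconnected Hausdorff space. If every clopen set has a finite orbit under $\phi\phi'$, then $\phi$ and $\phi'$ have a common half.
\end{lemma}

\begin{proof}
Choose a half for each. These two sets have finitely many translates under $\langle\phi,\phi'\rangle$, which generate a finite invariant partition. Neither involution preserves any part. The graph joining each part to its two images is a union of cycles of even length. Take every second part of each cycle.
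\end{proof}

We need the description of the dynamics of $u\in N_{q,r}$ which is read off a revealing pair for $u$. Such pairs were introduced by Brin \cite{Br}; for their existence in $N_{q,r}$ see Goffer and Lederle \cite[Section 2.2]{GoL}. There is a partition $C=S\sqcup P^+\sqcup P^-\sqcup\Omega$ into $u$-invariant, possibly empty sets such that:
\begin{itemize}
\item $S$ is a finite union of balls, and a positive power of $u$ maps each of them onto itself by a similarity;
\item $P^\pm$ is finite, and each of its points is fixed by a positive power of $u^{\pm1}$ which maps a ball about that point onto a proper subball by a similarity;
\item every point of $\Omega$ tends to $P^\pm$ under iteration of $u^{\pm1}$.
\end{itemize}
Consequently, $P^+$ has arbitrarily small clopen neighbourhoods $M$ with $uM\subset M$ and $\bigcap_{n\geq0}u^nM=P^+$. The set $M\smallsetminus uM$ is a compact open fundamental domain for $u$ on $\Omega$. So $\Omega/\langle u\rangle$ is compact, Hausdorff and totally disconnected.

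\begin{lemma}\label{lem:parity}
If $t_1,\dots,t_4\in N_{q,r}$ are free involutions and $t_1t_2t_3t_4=1$, then
$$
\kappa(t_1)-\kappa(t_2)=\kappa(t_4)-\kappa(t_3).
$$
\end{lemma}

\begin{proof}
Let $u=t_1t_2=t_4t_3$. Each $t_i$ conjugates $u$ to $u^{-1}$, so it exchanges $P^+$ with $P^-$ and preserves $\Omega$ and $S$. By Lemma \ref{lem:dihedral}, the restrictions of $t_1$ and $t_2$ to $S$ have a common half, and so do those of $t_3$ and $t_4$. Thus $S$ contributes to neither side, and we turn to its complement.

On $X=\Omega/\langle u\rangle$ the elements $t_1$ and $t_2$ induce the same involution $\phi$. It is free, because every $u^nt_1$ is conjugate to $t_1$ or $t_2$. Likewise $t_3$ and $t_4$ induce a free involution $\phi'$. The product $\phi\phi'$ is induced by $v=t_1t_4$, which commutes with $u$ and hence permutes $P^+$. Let $\xi\in P^+$. Suitable positive powers of $u$ and $v$ fix $\xi$ and are similarities near $\xi$, the former a contracting one. So some $v^ku^l$ with $k\geq1$ maps a ball about $\xi$ onto itself by a similarity, and the subballs have finite orbits under this map. Every clopen subset of $X$ is a finite union of images of balls lying arbitrarily close to $P^+$. It therefore has a finite orbit under $\phi\phi'$.

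By Lemma \ref{lem:dihedral}, $\Omega$ splits into two open $u$-invariant sets $\Omega_0$ and $\Omega_1$ which are exchanged by every $t_i$. Choose a clopen neighbourhood $M\subset C\smallsetminus S$ of $P^+$ disjoint from all $t_iM$, and put $Y=M\cap\Omega_1$. The clopen set
$$
D_i=M\cup(\Omega_0\smallsetminus t_iM)=(M\cup\Omega_0)\smallsetminus t_iY
$$
is a half for $t_i$ on $C\smallsetminus S$. As $t_1$ preserves sizes,
$$
[D_1]-[D_2]=[t_2Y\smallsetminus t_1Y]-[t_1Y\smallsetminus t_2Y]=[uY\smallsetminus Y]-[Y\smallsetminus uY].
$$
Since $u=t_4t_3$, the same computation gives the same value for $[D_4]-[D_3]$.
\end{proof}

The next two lemmata treat the case left open by Theorem \ref{thm:C}(2).

\begin{lemma}\label{lem:HT}
Suppose that $4\nmid\gcd(q-1,r)$, and let $f,g\in G'_{q,r}$ be involutions. Then $f$ is a product of three conjugates of $g$ in $G'_{q,r}$.
\end{lemma}

\begin{proof}
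Two involutions with the same $\kappa$, both free or both not free, are conjugate in $G_{q,r}$: match their halves and their fixed sets. The conjugating element can be chosen in $G'_{q,r}$, since every involution commutes with a transposition of two balls. Both $\kappa(f)$ and $\kappa(g)$ are divisible by two in $\Z/(q-1)$, so $\kappa(g)=\kappa(f)+2c$ for some $c$. We find $g_1,g_2,g_3$ conjugate to $g$ with $f=g_1g_2g_3$.

Suppose that $f$ is not free. As $[\fix(f)]=4c+[\fix(g)]$, we can split $\fix(f)$ into four nonempty sets of size $c$ and a remainder, which is empty exactly when $g$ is free. Let $g_1,g_2,g_3$ agree with $f$ on $\supp(f)$, act on the four sets as the three double transpositions, and fix the remainder.

Suppose that $f$ is free and $g$ is not. Split a half for $f$ into nonempty clopen sets $D_0,\dots,D_3$, the last three of size $-c$. For $i=1,2,3$ let $g_i$ agree with $f$ on $D_0\cup D_i$ and on its image, and be trivial elsewhere.

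Finally, let both be free, so that $2\kappa(f)=2\kappa(g)=r$. If $\kappa(f)\neq\kappa(g)$, then $q$ is odd, and these two even residues differ by $(q-1)/2$. Hence four divides $q-1$ and $r$, contrary to the assumption. So $f\sim g$, and we take $g_i=f$.
\end{proof}

\begin{lemma}\label{lem:Neretin}
Let $q$ be even and let $f,g\in N_q$ be involutions. Then $f$ is a product of three conjugates of $g$.
\end{lemma}

\begin{proof}
Consider partial maps $t\colon U\to U$ with $U\neq\varnothing$ and $t^2=1$, up to conjugation by partial maps. Let $\oplus$ denote their disjoint union. Since two is invertible modulo $q-1$, a free $t$ is determined by $[U]$, and all sizes occur. Call a quadruple \textbf{solvable} if its entries have representatives on a common set with trivial product. Sums and cyclic permutations of solvable quadruples are solvable, and so is $(t,t,t,t)$.

We claim that for every $t$ there is a solvable quadruple $(t\oplus\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon_4)$ with all $\varepsilon_i$ free. This is clear for free $t$, and it is preserved by sums. So we may assume that $t$ is a similarity of a ball onto itself. Let $X\subset\Sigma$ be the union of the balls $1\Sigma,\dots,(q-1)\Sigma$. As $q$ is even, there is a free involution $\psi$ of $X$ mapping each of these balls onto itself by a similarity. Let $\phi$ act as $t$ on the first ball and as $\psi$ on the others.

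Identify $(X\times\Z)\cup\{\pm\infty\}$ with $C=\{1,2\}\times\Sigma$, sending $(x,n)$ to $(1,0^nx)$ for $n\geq0$ and to $(2,0^{-n-1}x)$ for $n<0$. The maps sending $(x,n)$ to
$$
(\phi x,-n),\qquad(\psi x,-n),\qquad(\psi x,1-n),\qquad(\phi x,1-n),
$$
and exchanging $\pm\infty$, are locally similarities, also near $\pm\infty$. Their product is trivial. The first is the sum of $t$ and a free involution, and the other three are free. This proves the claim.

Adding four such quadruples, cyclically permuted, we get a solvable quadruple
$$
(f\oplus\varepsilon_1,\ g\oplus\varepsilon_2,\ g\oplus\varepsilon_3,\ g\oplus\varepsilon_4)
$$
with all $\varepsilon_i$ free. The sets on which the $\varepsilon_i$ act have the same size. By adding a constant free quadruple we make this size zero. Each of $f$ and $g$ has a free summand, which absorbs $\varepsilon_i$. Thus $(f,g,g,g)$ is solvable.
\end{proof}

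\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $G$ be $G'_{q,r}$ or $N_q$, with $r=2$ in the latter case. Theorem \ref{thm:C}(1) gives $\Delta(G)\leq4$. Where the value three is claimed, Theorem \ref{thm:C}(2) and Lemmata \ref{lem:HT} and \ref{lem:Neretin} give $\Delta(G)\leq3$.

Next we check that $\Delta(G)\geq3$ in all cases. Take disjoint balls $B_0,B_1,B_2$ with proper subballs $B_i'$. Let $u\in G_{q,r}$ map $B_0$ onto $B_0'$, and $B_i'$ onto $B_i$ for $i=1,2$, by prefix replacements. Let it map $(B_1\smallsetminus B_1')\cup(B_2\smallsetminus B_2')$ onto $B_0\smallsetminus B_0'$, which is possible as both sets have size zero, and let it be trivial elsewhere. Then $u^2\in G$ has one attracting and two repelling fixed points. It is not conjugate to its inverse, so it is not a product of at most two involutions.

In the remaining cases $q$ is odd and $r$ is even. The two residues $r/2$ and $r/2+(q-1)/2$ are distinct solutions of $2\kappa=r$ in $\Z/(q-1)$. A proper nonempty clopen set of either size can be exchanged with its complement. This gives free involutions $f,g\in G_{q,r}$ with $\kappa(f)\neq\kappa(g)$. They lie in $G$, since for $G=G'_{q,r}$ both residues are even by assumption.

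Clearly $f$ is not conjugate to $g$. By Lemma \ref{lem:parity} it is not a product of three conjugates of $g$. If $f=g_1g_2$ with $g_1$ and $g_2$ conjugate to $g$, then $g_1f$ has order two, and Lemma \ref{lem:dihedral} gives $\kappa(f)=\kappa(g_1)$, which is false. Hence $\Delta(G)=4$.
\end{proof}

\end{document}
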